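\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.65cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\bm}{\boldsymbol m}
\newcommand{\bn}{\boldsymbol n}
\newcommand{\sa}{\mathsf a}
\newcommand{\sbb}{\mathsf b}
\newcommand{\sh}{\mathsf h}
\newcommand{\spp}{\mathsf p}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[The Askey scheme of mixed type at arbitrary multi-indices]
{The Askey Scheme of Mixed Type at Arbitrary Multi-Indices:\\
Generic Perfectness, Joint Limits, and Dense Exceptions}
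\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Askey scheme for Jacobi systems of mixed type is extended from
near-diagonal to arbitrary multi-indices. The moment determinants of the
second-kind Laguerre and Hermite families are factorized at every index.
For every choice of shapes and distinct rates, both families are perfect
for almost all column nodes. The Jacobi, Laguerre, and Hermite systems
form the interior, the two edges, and the vertex of one quadrant, on which
all normalized mixed moments are rational functions. The polynomial
components therefore converge along every path, at every index that is
weakly normal in the limit.

Neither restriction can be removed. With at least two rows, the nodes at
which perfectness fails are dense, whatever the row parameters. Weak
normality itself fails for some parameters in each of the four families,
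and there are Hermite systems at which the limit of the Jacobi components
depends on the path.
\end{abstract}

\maketitle

\section{Introduction}

The classical multiple Jacobi--Pi\~neiro, Laguerre, and Hermite systems are
perfect, so the limits that join them hold at every multi-index
\cite{VAC}. In orthogonality of mixed type \cite{DK}, a matrix weight is
formed from $q$ row weights and $p$ column weights, and normality concerns
pairs of multi-indices.

Ma\~nas \cite{M1} constructed Jacobi and first-kind Laguerre systems of
mixed type from the Mellin convolutions of Wolfs \cite{W1}. In \cite{M2}
he placed them in an Askey scheme with two further families. The rows of
Laguerre of the second kind are additive gamma convolutions, and the
Hermite rows contain a Gaussian factor as well. On the step-line, such
rows belong to the derivative-type class of \cite{W2}.

For $q\ge2$, the normality theorems of \cite{M2} require a near-diagonal
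row index, that is, one whose entries differ by at most one. In that range
the moment determinants are products
\cite[Theorem~4.7 and Proposition~5.13]{M2}, and both orthogonality
problems are normal \cite[Corollaries~4.6 and~5.14]{M2}. The direct limit
from Jacobi to Hermite then agrees with two iterated limits through
Laguerre \cite[Corollary~5.24]{M2}. Away from the diagonal,
\cite[Example~4.8]{M2} gives one second-kind system with a vanishing
determinant. Weak normality, which is all that the limits require, still
holds there. No further normality result for these two families away from
the diagonal has been located.

The present article removes the near-diagonal hypothesis.
Theorem~\ref{thm:det} factorizes the moment determinant at every pair of
multi-indices. It follows that, for \emph{all} row parameters, the
second-kind and Hermite systems are perfect for almost all column nodes.
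Theorem~\ref{thm:chart} replaces the three routes to Hermite by one
rational family. It gives joint limits along arbitrary paths, with an
error bound, at every weakly normal index. The idea of arranging such
limits as a quadrant is due to Koornwinder \cite{K1,K2}, who treated
ordinary orthogonal polynomials.

One would like these statements to hold without exceptions, at least on an
open set of parameters, or at least for weak normality. Both hopes are
disproved. Theorem~\ref{thm:dense} shows that the exceptional nodes are
dense for every $q\ge2$ and all row parameters. For one column, they form
a countable dense subset of the admissible half-line.
Theorem~\ref{thm:weak} shows that weak normality fails in all four
families, and that the scheme can then fail to commute. The first proof
combines the Toda flow with an idea from Bernstein's theory of regularly
monotonic functions; see \cite{Boas}. The second uses the classical WKB
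recursion and a complex zero of the moment generating function of the
Brownian excursion area; see \cite{Janson} for that distribution.

Section~\ref{sec:weights} fixes the notation. Section~\ref{sec:det} treats
the determinants and Section~\ref{sec:chart} the joint limits.
Sections~\ref{sec:dense} and~\ref{sec:weak} contain the two sharpness
results.

\section{Weights and mixed-type forms}\label{sec:weights}

Throughout, $p\ge1$ and $q\ge2$. The letters $C$ and $c$ denote positive
constants whose values may change. The columns are $\e^{\xi_it}$, and the
rows $U_j$ are specified by
$\Lambda_j(z)=\int_\R\e^{zt}U_j(t)\dd t$. Put
\begin{align*}
 &\text{Laguerre of the second kind:}& r&=q,& d_h&>0,&
 \gamma(z)&=\prod_{h=1}^r(z+\rho_h)^{-d_h},\\
 &\text{Hermite:}& r&=q-1,& d_h&\ge0,&
 \gamma(z)&=\e^{z^2/4}\prod_{h=1}^r(z+\rho_h)^{-d_h}.
\end{align*}
In both cases $\Lambda_j=\gamma/(z+\rho_j)$ for $j\le r$. In the Hermite
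case $\Lambda_q=\gamma$. The rates satisfy $0<\rho_1<\dots<\rho_r$, and
the nodes $\xi_i$ are distinct points of $\mathcal J=(-\rho_1,\infty)$.
Up to constant row and column factors, these are the two families of
\cite{M2}, after the reflection $t=-y$ and a translation, respectively.

The convolution of the kernels $u^{c_h-1}\e^{-\rho_hu}/\Gamma(c_h)$ equals
\begin{equation}\label{eq:simplex}
 u^{\sum_hc_h-1}\int\e^{-su}\dd\nu(s),
\end{equation}
where $\nu$ is the image under $s=\sum_h\rho_hu_h$ of the measure with
density $\prod_hu_h^{c_h-1}/\Gamma(c_h)$ on the unit simplex. For the
second kind, with $D=\sum_hd_h$, it follows that $U_j$ vanishes on $t>0$
and
\begin{equation}\label{eq:rowsL}
 U_j(t)=|t|^D\Psi_j(t)\quad(t<0),\qquad
 \Psi_j(t)=\int_{[\rho_1,\rho_q]}\e^{st}\dd\nu_j(s).
\end{equation}
For Hermite,
\begin{equation}\label{eq:rowsH}
 U_j(t)=\Psi_j(t)=\int_{[0,\infty)}\e^{-(t+u)^2}\dd\omega_j(u),
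\end{equation}
where $\omega_j$ is a positive multiple of a density \eqref{eq:simplex} or
of the point mass at $0$. In both cases $\Psi_j$ is entire and positive on
$\R$.

For $\bm\in\mathbb N_0^q$ and $\bn\in\mathbb N_0^p$, the moment matrix has
entries
\[
 \int_\R t^{k+l}U_j(t)\e^{\xi_it}\dd t=\Lambda_j^{(k+l)}(\xi_i),
 \qquad 0\le k<m_j,\quad 0\le l<n_i.
\]
When $|\bn|=|\bm|+1$, its right kernel consists of the solutions of the
\emph{$A$-problem}: the forms $\sum_iA_i(t)\e^{\xi_it}$, $\deg A_i<n_i$,
orthogonal to $t^kU_j$ for $k<m_j$. When $|\bm|=|\bn|+1$, its left kernel
gives the forms $\sum_jB_jU_j$ of the \emph{$B$-problem}. A problem is
\emph{weakly normal} if the kernel has dimension one. It is \emph{strongly
normal} if, moreover, all components with positive index have maximal
degree.

For $|\bm|=|\bn|$ the determinant is denoted by $\Delta_{\bm,\bn}$. The
system is \emph{perfect} if none of these determinants vanishes. By
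Cramer's rule, this means that all the problems are strongly normal.

\section{Moment determinants at arbitrary multi-indices}\label{sec:det}

Let $|\bm|=|\bn|=N$, and put
\[
 \mu=\min_jm_j,\qquad m_j^\circ=\min(m_j,\mu+1),\qquad
 \sigma=N-|\bm^\circ|.
\]
Thus $\bm^\circ$ is near the diagonal, and $\sigma=0$ exactly when $\bm$
is. Define the rational functions
\[
 Q(z)=\prod_{h=1}^r(z+\rho_h)^{m_h^\circ},\qquad
 \Phi_{j,k}=Q\,\gamma^{-1}\Lambda_j^{(k)}.
\]
The following fact is \cite[Propositions~4.5 and~5.13]{M2} in the present
normalization. The $\Phi_{j,k}$ with $k<m_j^\circ$ are a basis of the
polynomials of degree less than $N-\sigma$, and their coefficient
determinant is, up to sign,
\[
 C^\circ=2^{-\binom\eta2}\prod_{j\le r}\prod_{k<m_j^\circ}(d_j+1)_k
 \prod_{j<h\le r}(\rho_h-\rho_j)^{m_j^\circ m_h^\circ}.
\]
Here $\eta=m_q^\circ$ for Hermite and $\eta=0$ for the second kind.

Let $[\boldsymbol\xi]f$ be the divided difference of $f$ at the $N$ points
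obtained by repeating each $\xi_i$ exactly $n_i$ times. There are $\sigma$
pairs $(j,k)$ with $\mu<k<m_j$. Set
\[
 \Theta_{\bm,\bn}=\det\bigl[\,[\boldsymbol\xi](z^l\Phi_{j,k})\,\bigr]
 _{0\le l<\sigma;\ (j,k):\,\mu<k<m_j},
\]
with the value one when $\sigma=0$.

\begin{theorem}[Factorization at every multi-index]\label{thm:det}
For both families and all $|\bm|=|\bn|$,
\begin{equation}\label{eq:det}
 \Delta_{\bm,\bn}=\pm\,C^\circ\,\Theta_{\bm,\bn}
 \prod_i\prod_{l<n_i}l!\;\prod_{i<v}(\xi_v-\xi_i)^{n_in_v}
 \prod_i\Bigl(\frac{\gamma(\xi_i)}{Q(\xi_i)}\Bigr)^{n_i}.
\end{equation}
For all row parameters, $\Theta_{\bm,\bn}$ is a nonzero rational function
of the nodes, with coefficients in
$\mathbb Q(\boldsymbol d,\boldsymbol\rho)$.
\end{theorem}

\begin{proof}
Take distinct $z_1,\dots,z_N\in\mathcal J$, with Vandermonde determinant
$V$. The recalled fact gives
\[
 \det[\Lambda_j^{(k)}(z_v)]
 =\pm C^\circ\det[f_a(z_v)]\prod_v\frac{\gamma(z_v)}{Q(z_v)},
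\]
where the $f_a$ are $1,z,\dots,z^{N-\sigma-1}$ and the $\sigma$ remaining
$\Phi_{j,k}$. The functionals $f\mapsto[z_1,\dots,z_N](z^lf)$,
$0\le l<N$, are obtained from the evaluations by a matrix of determinant
$\pm1/V$. On $z^k$ they vanish if $k+l<N-1$ and equal one if $k+l=N-1$.
Their matrix on the $f_a$ is therefore block triangular, and
$\det[f_a(z_v)]=\pm V\Theta$. Letting $n_i$ of the points tend to $\xi_i$,
after division by their Vandermonde determinant, proves \eqref{eq:det}.

The function $\Theta_{\bm,\bn}$ is clearly rational over the stated field.
When all nodes coincide, it is a nonzero multiple of the Wronskian of the
analytic functions $\Lambda_j^{(k)}$, $k<m_j$. It thus suffices to prove
that these functions are linearly independent.

Let $K$ be the highest order of derivative in a nontrivial relation, and
divide the relation by $\gamma$. For $j\le r$, the function
$\gamma^{-1}\Lambda_j^{(k)}$ has leading term
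$(-1)^k(d_j+1)_k(z+\rho_j)^{-k-1}$ at $-\rho_j$. All its other finite
poles, and those of the last Hermite row, have order at most $k$. Hence
$\Lambda_j^{(K)}$ does not occur for $j\le r$. In the Hermite case,
$\gamma^{-1}\Lambda_q^{(K)}\sim(z/2)^K$ at infinity, while every other
term is $\mathrm O(z^{K-1})$. So $\Lambda_q^{(K)}$ does not occur either,
which is a contradiction.
\end{proof}

\begin{corollary}[Generic perfectness]\label{cor:generic}
Fix any row parameters in either family. The node vectors for which the
system is not perfect lie in a countable union of proper algebraic subsets
of $\R^p$, and so form a null and meagre set. The system is perfect
whenever the nodes are algebraically independent over
$\mathbb Q(\boldsymbol d,\boldsymbol\rho)$.
\end{corollary}

\begin{proof}
Every factor of \eqref{eq:det} other than $\Theta_{\bm,\bn}$ is nonzero.
\end{proof}

If $\sigma=1$, then $\bm=\widetilde{\bm}+2\boldsymbol e_j$, where
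$\widetilde m_j=\mu$ and every $\widetilde m_h\in\{\mu,\mu+1\}$. Put
$\delta=1$ in the Hermite case when $\widetilde m_q=\mu$, and $\delta=0$
otherwise.

\begin{corollary}[The first indices beyond the diagonal]\label{cor:one}
For $\sigma=1$,
\[
 \Theta_{\bm,\bn}=\frac{\delta}{2^{\mu+1}}+(-1)^{N+\mu}
 \sum_{\substack{l\le r\\ \widetilde m_l=\mu}}(d_l+\delta_{l,j})_{\mu+1}
 \frac{\prod_{h\le r,\,h\ne l}(\rho_h-\rho_l)^{\widetilde m_h}}
      {\prod_i(\xi_i+\rho_l)^{n_i}}.
\]
In particular, if $\mu$ is even and $\bm$ is a permutation of
$(\mu+2,\mu,\dots,\mu)$, then $\Delta_{\bm,\bn}\ne0$ for all parameters
and all $\bn$ of the same length.
\end{corollary}

\begin{proof}
By Leibniz's rule, $\Phi_{j,\mu+1}$ has at most simple poles, located at
the points $-\rho_l$ with $\widetilde m_l=\mu$. The residues are
$(-1)^{\mu+1}(d_l+\delta_{l,j})_{\mu+1}
\prod_{h\ne l}(\rho_h-\rho_l)^{\widetilde m_h}$. Its polynomial part is
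$\delta\,2^{-\mu-1}z^{N-1}$ plus lower powers. The formula follows from
$[\boldsymbol\xi](z+\rho)^{-1}=(-1)^{N-1}\prod_i(\xi_i+\rho)^{-n_i}$. In
the particular case, all terms are nonnegative and the one belonging to
row $j$ is positive.
\end{proof}

\section{The Askey scheme as one rational family}\label{sec:chart}

The Jacobi rows of \cite{M2} are obtained from a base weight $w_0$ on
$(0,1)$ with Mellin transform
$\prod_{h=1}^q\Gamma(s+a_h)/\Gamma(s+b_h)$. The transform of the $j$-th
row has the additional factor $1/(s+b_j)$, and the columns are
$x^{\alpha_i}$. For Laguerre of the first kind with one gamma factor,
$\Gamma(s+b_q)$ is omitted and the last row is $w_0$ itself.

Let $\mathcal P$ be the set of points
$\pi=(\eps,\kappa,\boldsymbol\rho,\boldsymbol d,\boldsymbol\xi)$ with
\[
 \eps,\kappa\ge0,\qquad \rho_h>0,\quad d_h\ge0,\quad \xi_i+\rho_h>0
 \quad(h<q),\qquad 1+(\kappa+\eps/2)\xi_i>0.
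\]
For $\eps>0$ put
\[
 a_h+1=\frac{\rho_h}\eps,\quad b_h=a_h+d_h\quad(h<q),\qquad
 a_q+1=\frac1{\eps(\kappa+\eps/2)},\qquad \alpha_i=\frac{\xi_i}\eps.
\]
A system in the variable $t$ is attached to each $\pi$ as follows.
\[
\begin{array}{lll}
 \eps>0,\ \kappa>0:&\text{Jacobi},&
 b_q+1=\dfrac1{\eps\kappa},\quad x=\dfrac{a_q+1}{b_q+1}(1+\eps t);\\[8pt]
 \eps>0,\ \kappa=0:&\text{Laguerre, first kind},&x=(a_q+1)(1+\eps t);\\[4pt]
 \eps=0,\ \kappa>0:&\text{Laguerre, second kind},&
 \rho_q=\dfrac1\kappa,\quad d_q=\dfrac1{2\kappa^2},\quad
 y=\dfrac1{2\kappa}-t;\\[8pt]
 \eps=\kappa=0:&\text{Hermite}.&
\end{array}
\]
Every Jacobi system occurs, with $\eps^2=2/(a_q+1)-2/(b_q+1)$. So does
every second-kind system, after a dilation.

The base weight $U_0$ and the rows $U_j$ are normalized to have integral
one. Write $\gamma_\pi(z)=\int(1+\eps t)^{z/\eps}U_0(t)\dd t$, where the
kernel means $\e^{zt}$ if $\eps=0$. The $i$-th column is normalized as
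$(1+\eps t)^{\xi_i/\eps}/\gamma_\pi(\xi_i)$. None of these changes affects
normality.

\begin{theorem}[Joint confluence at arbitrary multi-indices]\label{thm:chart}
The following statements hold.
\begin{enumerate}
\item Every mixed moment is a rational function of $\pi$ whose denominator
does not vanish on $\mathcal P$.
\item Suppose that an $A$- or $B$-problem, with arbitrary multi-indices,
is weakly normal at $\pi_0$. Normalize one coefficient that is nonzero at
$\pi_0$ to one. Then the problem is weakly normal near $\pi_0$, and all
its coefficients are rational functions regular at $\pi_0$. They converge
as $\pi\to\pi_0$ in any manner, with error $\mathrm O(|\pi-\pi_0|)$.
\item For all Hermite row parameters with distinct rates and almost all
nodes, {\rm(2)} applies to all multi-indices. Each of the four families is
perfect for almost all its parameters.
\end{enumerate}
\end{theorem}

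\begin{proof}
In all four cases the transform of $U_j$ is $\gamma_\pi R_{j,0}$, where
\[
 R_{h,0}(z)=\frac{\rho_h+\eps d_h}{z+\rho_h+\eps d_h}\quad(h<q),\qquad
 R_{q,0}(z)=\frac1{1+\kappa z}.
\]
For $\eps>0$, the functional equation of the gamma function gives
\[
 \frac{\gamma_\pi(z+\eps)}{\gamma_\pi(z)}
 =\frac{1+(\kappa+\eps/2)z}{1+\kappa z}
 \prod_{h<q}\frac{z+\rho_h}{z+\rho_h+\eps d_h}=:1+\eps K(z).
\]
The middle expression equals one at $\eps=0$. Hence $K$ is a polynomial in
$z$ and $\pi$ divided by $(1+\kappa z)\prod_h(z+\rho_h+\eps d_h)$. Its
value at $\eps=0$ is
\[
 \frac z{2(1+\kappa z)}-\sum_{h<q}\frac{d_h}{z+\rho_h}.
\]
This is $\gamma_\pi'/\gamma_\pi$, both for the second kind and for
Hermite.

Multiplication by $t$ acts on transforms as
$f\mapsto(f(z+\eps)-f(z))/\eps$, or as differentiation if $\eps=0$. The
transform of $t^vU_j$ is therefore $\gamma_\pi R_{j,v}$ on all of
$\mathcal P$, with
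\[
 R_{j,v+1}(z)=\frac{R_{j,v}(z+\eps)-R_{j,v}(z)}\eps+K(z)R_{j,v}(z+\eps).
\]
The factor $\eps$ cancels in the first term. By induction, the denominator
of $R_{j,v}$ is a product of factors $z+k\eps+\rho_h+\eps d_h$ and
$1+\kappa(z+k\eps)$, with $k\ge0$. They are positive at $z=\xi_i$. The
mixed moments are the values $R_{j,v}(\xi_i)$, so (1) follows.

Weak normality means that the rectangular moment matrix has full rank. Its
kernel is then spanned by the vector of signed maximal minors, which
proves (2). The first part of (3) is Corollary~\ref{cor:generic}. Finally,
each square determinant is nonzero at some Hermite point, and that point
lies in the closure of each family. The determinant is thus a nonzero
rational function on each of them.
\end{proof}

The three limits to Hermite in \cite{M2} approach the vertex along
$\kappa=0$, along $\eps=0$, and along a curve with $\eps\sim2\kappa$, up
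to convergent affine changes of $t$. Theorem~\ref{thm:chart} extends
\cite[Corollary~5.24]{M2} to all paths and all weakly normal indices, with
no prescribed order of limits.

\section{Density of the exceptional nodes}\label{sec:dense}

Return to the two families of Section~\ref{sec:weights}. Fix the row
parameters, take $p=1$, and regard the node $\xi\in\mathcal J$ as a
variable. Put
\[
 w=\e^{\xi t}U_1,\qquad G=\Psi_q/\Psi_1,\qquad
 \langle f,g\rangle=\int fg\,w\dd t,
\]
and let $\|\cdot\|$ be the norm of $L^2(w)$. Let $P_k$ be the monic
orthogonal polynomials, $\sh_k=\|P_k\|^2$, and $\spp_k=P_k/\sqrt{\sh_k}$.
Their recurrence is
$t\spp_k=\sa_{k+1}\spp_{k+1}+\sbb_k\spp_k+\sa_k\spp_{k-1}$, with
$\sa_k^2=\sh_k/\sh_{k-1}$. Define
$g_k[f]=\langle f,P_k\rangle/\sh_k$ and $g_k=g_k[G]$. Column operations
give
\begin{equation}\label{eq:gM}
 \Delta_{(M,0,\dots,0,1),(M+1)}=\sh_0\cdots\sh_M\,g_M.
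\end{equation}
For $f$ of polynomial growth and independent of $\xi$, the Toda flow
\cite[Section~2.8]{Ismail} takes the form
\begin{equation}\label{eq:toda}
 \partial_\xi\,g_k[f]=\sa_{k+1}^2\,g_{k+1}[f],\qquad
 \partial_\xi\log\sh_k=\sbb_k.
\end{equation}
Indeed, $\int t^lP_kw\dd t/\sh_k$ is constant in $\xi$ for $l\le k$, so
$\partial_\xi(P_kw/\sh_k)=P_{k+1}w/\sh_k$.

The aim is to show that the $g_M$ cannot all keep their signs on an
interval. The obstruction is a pole of $G$.

\subsection{Estimates for the expansion of the quotient}

Uniformly for $\xi$ in a compact subset of $\mathcal J$,
\eqref{eq:rowsL} and \eqref{eq:rowsH} give
\begin{equation}\label{eq:wbounds}
 w(t)\le C\e^{-c|t|}\quad(t<0),\qquad w(t)\le C\e^{-t^2/2}\quad(t>0).
\end{equation}
They also give $w\ge c|t|^D\e^{-C|t|}$ on $t<0$ for the second kind, and
$w\ge c\e^{-3t^2}$ for Hermite.

\begin{lemma}[The quotient of two rows]\label{lem:G}
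On the support of $w$, one has $0<G\le1$ for the second kind and
$0<G\le C(1+|t|)$ for Hermite. In both cases $G$ is holomorphic on $\R$
and has a nonreal pole.
\end{lemma}

\begin{proof}
For Hermite, $\Lambda_q=(z+\rho_1)\Lambda_1$ gives
$G=\rho_1-U_1'/U_1$. Apply Jensen's inequality to the probability measure
$\e^{-(t+u)^2}\dd\omega_1(u)/U_1(t)$. Since $U_1\ge c\e^{-2t^2}$, it gives
\[
 \exp\Bigl(\frac{U_1'(t)^2}{4U_1(t)^2}\Bigr)
 \le\frac{\omega_1([0,\infty))}{U_1(t)}\le C\e^{2t^2},
\]
which is the bound. The function $U_1$ is entire of order at most two. If
it had no zeros, it would be a Gaussian by Hadamard's theorem, and
$\Lambda_1$ would be entire. So $U_1$ has a zero, which is a pole of $G$.

For the second kind, $U_j(-y)$ is the convolution of a fixed positive
function with $\e^{-\rho_jy}$. Hence $G\le1$. Suppose that $G$ is entire.
As a quotient of entire functions of order at most one, it has order at
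most one. Rescaling in the simplex shows that the $\nu_j$-measures of
$[\rho_1,\rho_1+s]$ and $[\rho_q-s,\rho_q]$ are asymptotic to positive
multiples of powers of $s$ as $s\downarrow0$. By the Abelian theorem for
Laplace transforms, $\Psi_j(t)$ is asymptotic to a nonzero multiple of a
power of $t$ times $\e^{\rho_qt}$ on the rays $\arg t=\pm\pi/4$. The same
holds with $\e^{\rho_1t}$ on $\arg t=\pm3\pi/4$. Thus $G$ grows at most
polynomially on these four rays, and is a polynomial by the
Phragm\'en--Lindel\"of theorem. Being bounded on $t<0$, it is constant.
This contradicts $\Lambda_q/\Lambda_1=(z+\rho_1)/(z+\rho_q)$.
\end{proof}

\begin{lemma}[Recurrence estimates]\label{lem:rec}
Uniformly for $\xi$ in a compact subset of $\mathcal J$, and for $k\ge1$:
\begin{enumerate}
\item $\|tP\|\le Ck^2\|P\|$ if $\deg P\le k$, and
$|\spp_k(\zeta)|\le\exp(C\sqrt k(1+|\zeta|))$ for $\zeta\in\C$;
\item $ck^{-2}\le\sa_k\le Ck^2$, and $\sbb_k\le-ck$ for large $k$.
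\end{enumerate}
\end{lemma}

\begin{proof}
Since $w\ge c$ on $[-2,-1]$, expansion in the Legendre polynomials of that
interval shows that the coefficients of $P$ are bounded by $C^k\|P\|$. By
\eqref{eq:wbounds}, the range $|t|>k^2$ then contributes at most
$C\|P\|^2$ to $\|tP\|^2$. This proves the first assertion and the upper
bound for $\sa_k$.

Next expand $\spp_k$ in the orthonormal polynomials of the Laguerre or
Gaussian minorant of $w$. The coefficients are bounded. The estimate for
$\spp_k(\zeta)$ follows from
$|L_n^D(z)|\le L_n^D(0)\e^{2\sqrt{n|z|}}$ and
$|\mathrm{He}_n(z)|\le\sqrt{n!}\,\e^{\sqrt n|z|}$. These two bounds are
obtained termwise from the Taylor series at zero.

For the second kind, $w'/w=D/t+\beta(t)$ with $0<\beta\le C$. Integrating
$(t\spp_k^2w)'$ and $(t\spp_k\spp_{k-1}w)'$ gives
\[
 2k+1+D=\int|t|\beta\,\spp_k^2w\dd t\le-C\sbb_k,\qquad
 \frac{\sbb_0+\dots+\sbb_{k-1}}{\sa_k}
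 =-\langle t\beta\,\spp_k,\spp_{k-1}\rangle.
\]
The first relation bounds $\sbb_k$. In the second, all $\sbb_l$ are
negative, $\sbb_0\le-c$, and the right side is $\mathrm O(k^2)$. Hence
$\sa_k\ge ck^{-2}$.

For Hermite, $w'/w=\xi+\rho_1-G$. Integrating the derivatives of
$\spp_k\spp_{k-1}w$, $\spp_k^2w$, and $t\spp_k^2w$ gives
\[
 \frac k{\sa_k}=\langle G\spp_k,\spp_{k-1}\rangle,\qquad
 \langle G,\spp_k^2\rangle=\xi+\rho_1,\qquad
 (\xi+\rho_1)\sbb_k=-2k-1+\langle tG,\spp_k^2\rangle.
\]
The first identity gives $\sa_k\ge c/k$. By the second, the range
$t\le k^{2/3}$ contributes at most $Ck^{2/3}$ to
$\langle tG,\spp_k^2\rangle$. By (1) and \eqref{eq:wbounds}, the remaining
range contributes $\mathrm O(1)$. Therefore $\sbb_k\le-ck$ for large $k$.
\end{proof}

Let $\mathcal F$ be the class of entire functions $f$ that satisfy
$|f(x+\ii y)|\le C\e^{C(|x|+y^2)}$ and are bounded in the sector $x<0$,
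$|y|\le|x|/3$. It is closed under
$f\mapsto(f(t)-f(\zeta))/(t-\zeta)$. It also contains every $\Psi_j$. This
is immediate from \eqref{eq:rowsL}. In \eqref{eq:rowsH}, the growth bound
is immediate, and for $t=-|t|\e^{\ii\varphi}$, $|\varphi|\le\pi/8$, the ray
of integration can be rotated to $\arg u=\varphi$. There the Gaussian has
modulus at most one, and \eqref{eq:simplex} is uniformly integrable.

\begin{lemma}[Weighted approximation]\label{lem:approx}
Fix $\xi$ and $f\in\mathcal F$. For every large $L$ there is a polynomial
$S$ of degree at most $L$ with
$\|(1+|t|)(f-S)\|\le\exp(-cL^{3/5})$.
\end{lemma}

\begin{proof}
Put $T=L^{7/20}$, $\eta=L^{-2/5}$, and $\ell=C_0L+T$, where $C_0$ is a
large constant. Consider the ellipse with foci $-C_0L$ and $T$ given by
\[
 t=T-\tfrac\ell2\bigl(1-\cos(\varphi+\ii\eta)\bigr),\qquad|\varphi|\le\pi.
\]
On it, $\re t\le T+C\ell\eta^2-c\ell\varphi^2$ and
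$|\im t|\le C\ell\eta|\varphi|$, where $\ell\eta^2=\mathrm o(T)$. If
$\ell\varphi^2$ exceeds a large multiple of $T$, then $\re t<0$ and
$|\im t/\re t|\le CL^{-3/40}$, so $t$ lies in the sector. Otherwise
$|\re t|\le CT$ and $|\im t|^2\le CL^{11/20}$. Thus
$|f|\le\exp(CL^{11/20})$ on the ellipse. Bernstein's approximation theorem
gives $S$ with
\[
 |f-S|\le C\eta^{-1}\exp(CL^{11/20}-\eta L)\le\exp(-cL^{3/5})
 \quad\text{on }[-C_0L,T].
\]
On this interval $|S|\le C\e^{CT}$. Outside it, Chebyshev's growth
inequality gives $|S(t)|\le C\exp(CT+2\sqrt{L|t|/C_0})$. By
\eqref{eq:wbounds}, the range $t<-C_0L$ contributes at most $\e^{-cL}$ if
$C_0$ is large. The range $t>T$ contributes at most $\e^{-cT^2}$, because
$\sqrt{Lt}=\mathrm o(t^2)$ there.
\end{proof}

\begin{lemma}[No long runs of small coefficients]\label{lem:run}
Fix $\xi$. For all large $M$, with $L=\lceil M^{9/10}\rceil$,
\[
 \max_{|k-M|\le L}|\langle G,\spp_k\rangle|\ge\exp(-CL\log M).
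\]
\end{lemma}

\begin{proof}
Let $\zeta$ be a nonreal pole of $G$, and let $n\ge0$ be the order of
vanishing of $\Psi_q$ at $\zeta$. Then
$E=\Psi_1/(t-\zeta)^{n+1}$ belongs to $\mathcal F$, and
\[
 EG=\frac{\tau}{t-\zeta}+E_1,\qquad \tau\ne0,\quad E_1\in\mathcal F.
\]
Let $S$ and $S_1$ approximate $E$ and $E_1$ as in
Lemma~\ref{lem:approx}. Since $\langle S_1,\spp_M\rangle=0$,
\[
 \langle G,S\spp_M\rangle
 =\tau\langle(t-\zeta)^{-1},\spp_M\rangle
 +\mathrm O\bigl(\exp(-cM^{27/50})\bigr).
\]
Orthogonality gives
$\spp_M(\zeta)\langle(t-\zeta)^{-1},\spp_M\rangle
=\langle(t-\zeta)^{-1},\spp_M^2\rangle$. By Cauchy--Schwarz, the imaginary
part of the right side has modulus at least
$|\im\zeta|/\|(t-\zeta)\spp_M\|^2\ge cM^{-4}$. Lemma~\ref{lem:rec}(1) and
$27/50>1/2$ now give
$|\langle G,S\spp_M\rangle|\ge\exp(-C\sqrt M)$.

The polynomial $S\spp_M$ is a combination of the $\spp_k$ with
$|k-M|\le L$. Since $\|S\|\le C$, the coefficients of $S$ are bounded by
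$C^L$, and so $\|S\spp_M\|\le(CM^2)^L$. The assertion follows.
\end{proof}

\subsection{Zeros of the determinants}

\begin{theorem}[Dense failure of perfectness]\label{thm:dense}
Fix $q\ge2$ and any row parameters of the second-kind or Hermite family.
Every open subinterval of $\mathcal J$ contains a zero of
$\Delta_{(M,0,\dots,0,1),(M+1)}$ for infinitely many $M$. Consequently,
for every $p$, the node vectors for which the system is not perfect form a
dense null subset of $\mathcal J^p$. For $p=1$ this set is countable.
\end{theorem}

\begin{proof}
The last assertions follow from the first and from
Corollary~\ref{cor:generic}, by taking $\bn=(M+1,0,\dots,0)$. In view of
\eqref{eq:gM}, suppose for a contradiction that $g_k$ has no zero on
$I=[\xi_-,\xi_+]\subset\mathcal J$ for all large $k$. By \eqref{eq:toda},
each such $|g_k|$ is monotone on $I$.

\emph{The signs eventually agree.} Suppose that $g_Mg_{M+1}<0$ for a large
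$M$. Then $|g_M|$ decreases, so
$\sup_I|g_M|\le C\sh_M(\xi_-)^{-1/2}$. Put
$\ell=\lfloor5M^{9/10}\rfloor$, $\eta=|I|/(2\ell)$, and
$I_j=[\xi_-+j\eta,\xi_+-j\eta]$. Given a point of $I_{j+1}$, integrate
\eqref{eq:toda} from it over a length $\eta$, in the direction in which
$|g_{M+j+1}|$ increases. By Lemma~\ref{lem:rec}(2),
\[
 \sup_{I_{j+1}}|g_{M+j+1}|\le CM^5\sup_{I_j}|g_{M+j}|,\qquad0\le j<\ell.
\]
At the midpoint $\xi_*$ of $I$, it follows that
\[
 |\langle G,\spp_{M+j}\rangle|=|g_{M+j}|\,\sh_{M+j}^{1/2}
 \le C(CM^7)^j\Bigl(\frac{\sh_M(\xi_*)}{\sh_M(\xi_-)}\Bigr)^{1/2}
 \le\e^{-cM},\qquad0\le j\le\ell,
\]
because $\partial_\xi\log\sh_M\le-cM$. For large $M$ this contradicts
Lemma~\ref{lem:run}, applied with centre $M+\lceil2M^{9/10}\rceil$. Hence
there are $M_1$ and a sign $s=\pm1$ with $sg_k>0$ on $I$ for all
$k\ge M_1$.

\emph{Propagation to the right.} At $\xi_-$, the weight has exponential
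moments, so $G=\sum_kg_k(\xi_-)P_k(\cdot\,;\xi_-)$ in its $L^2$ space. For
$\xi\ge\xi_-$, the functional $f\mapsto g_M[f](\xi)$ is continuous on this
space, since $2\xi-\xi_-\in\mathcal J$. For $f=P_k(\cdot\,;\xi_-)$, its
value is $0$ if $M>k$ and $1$ if $M=k$. If $M<k$, it vanishes at $\xi_-$
and is nonnegative afterwards, by \eqref{eq:toda} and descending induction
on $M$. Therefore
\begin{equation}\label{eq:pos}
 sg_M(\xi)\ge sg_M(\xi_-)>0,\qquad M\ge M_1,\quad\xi\ge\xi_-.
\end{equation}

\emph{The Hermite case.} The Hankel determinant
$H_k=\det[\Lambda_1^{(a+b)}]_{0\le a,b<k}$ is $\gamma^k$ times a nonzero
rational function. Jacobi's identity gives $\sa_k^2=(\log H_k)''$. Thus
$\sa_k^2$ is rational in $\xi$ and tends to $k/2$ as $\xi\to+\infty$.
Since $g_0=\xi+\rho_1$, \eqref{eq:toda} shows that $g_1$ is rational and
bounded at infinity, and that $g_M\to0$ for $M\ge2$. This contradicts
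\eqref{eq:pos}.

\emph{The second-kind case.} On $t\le0$, the function $G$ differs from its
Taylor polynomial of degree $M$ by $\mathrm O(|t|^{M+1})$. As
$\xi\to+\infty$, the normalized weight in the variable $u=\xi t$ tends to
a multiple of $|u|^D\e^u$, together with all its moments. Hence
$\|t^{M+1}\|/\|P_M\|\to0$, and $g_M(\xi)\to G^{(M)}(0)/M!$. By
\eqref{eq:pos}, the Taylor coefficients of $sG$ are eventually positive.
The radius of convergence is finite by Lemma~\ref{lem:G}. Pringsheim's
theorem then gives a singularity on the positive axis, contrary to the
same lemma.
\end{proof}

\section{Failure of weak normality}\label{sec:weak}

Weak normality can fail only if several minors vanish together. Such
points are found first in the Hermite family, with $d_1=d$ large and
$d_2=\dots=d_{q-1}=0$. They are then moved into the other families by a
degree argument.

\subsection{The Riccati equation and an entire function}

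With $s=t+\rho_1/2$, the first row is a multiple of $\e^{\rho_1s}V(s)$,
where $V(s)=\int_0^\infty u^d\e^{-(s+u)^2}\dd u$. Integration by parts
gives $V''+2sV'-2dV=0$. Put
\[
 \hbar=\frac1{2d+1},\qquad x=\sqrt\hbar\,s,\qquad
 \psi(x)=\e^{s^2/2}V(s),\qquad Y=-\hbar\frac{\psi'}\psi.
\]
Then $\hbar^2\psi''=(1+x^2)\psi$. The function $\psi$ is positive, convex,
and tends to zero at $+\infty$, so $Y>0$. Parametrize the node by
$(\xi+\rho_1)\sqrt\hbar=x_0+\sqrt{1+x_0^2}$, with $x_0\in\R$. In the
variable $x$,
\begin{equation}\label{eq:ric}
 \hbar Y'=Y^2-1-x^2,\qquad G=\frac{x+Y}{\sqrt\hbar},\qquad
 -\hbar\frac{w'}w=x+Y-x_0-\sqrt{1+x_0^2}.
\end{equation}
By Lemma~\ref{lem:G}, $Y$ grows at most linearly.

The Riccati equation has the formal solution $\sum_n\hbar^nY_n$, where
$Y_n=T_n(x)(1+x^2)^{(1-3n)/2}$, $T_0=1$, and
\begin{equation}\label{eq:T}
 2T_n=(1+x^2)T_{n-1}'-(3n-4)xT_{n-1}-\sum_{0<j<n}T_jT_{n-j}.
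\end{equation}
Principal branches are used, so $Y_n$ is holomorphic off the cuts
$\pm\ii[1,\infty)$. Induction, with $\sum_{0<j<n}j!(n-j)!\le n!$, shows
that $\deg T_n\le n$ and that the absolute values of its coefficients sum
to at most $5^nn!$. In particular, $|Y_n|\le5^nn!$ and
$|Y_{n-1}'|\le5^nn!$ on $\R$ for $n\ge1$. Define
\[
 T_n(\ii)=(-\ii)^ne_n,\qquad
 \mathcal E(\lambda)=\sum_{n\ge0}\frac{e_n\lambda^n}{\Gamma((3n-1)/2)}.
\]

\begin{lemma}[A zero of the scaling function]\label{lem:E}
The function $\mathcal E$ is entire and has a zero $\lambda_0\ne0$ with
$\im\lambda_0\le0$.
\end{lemma}

\begin{proof}
The bound $|e_n|\le5^nn!$ shows that $\mathcal E$ is entire of order at
most two. Equation \eqref{eq:T} gives
$(e_0,e_1,e_2,e_3)=(1,-\frac12,-\frac58,-\frac{15}8)$, and so
\[
 -2\sqrt\pi\,\mathcal E(\lambda)=1+\sqrt\pi\,\lambda+\tfrac53\lambda^2
 +\tfrac58\sqrt\pi\,\lambda^3+\cdots.
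\]
The coefficient of $\lambda^3$ in the logarithm of this series is
$\sqrt\pi\,(8\pi-25)/24\ne0$. By Hadamard's theorem, $\mathcal E$ has a
zero. Its zeros are symmetric about the real axis.
\end{proof}

The last series is the moment generating function of $\sqrt8$ times the
Brownian excursion area \cite{Janson}. This identification is not needed
below.

\begin{lemma}[Remainder on the real line]\label{lem:rem}
If $K\ge1$ and $15\hbar K\le1$, then
\[
 \sup_\R\Bigl|Y-\sum_{n<K}\hbar^nY_n\Bigr|\le2K^2(5\hbar K)^K.
\]
\end{lemma}

\begin{proof}
Let $\widetilde Y$ be the partial sum. The preceding bounds give
$\widetilde Y\ge1/2$. They also show that
\[
 \varrho:=\hbar\widetilde Y'-\widetilde Y^2+1+x^2
 =\hbar^KY_{K-1}'-\sum_{\substack{a,b<K\\a+b\ge K}}\hbar^{a+b}Y_aY_b
\]
satisfies $|\varrho|\le K^2(5\hbar K)^K$. The difference
$Z=Y-\widetilde Y$ solves $\hbar Z'=(Y+\widetilde Y)Z-\varrho$. If $|Z|$
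exceeded $2\sup|\varrho|$ at some point, it would grow exponentially to
the right of that point. But $Z$ grows at most linearly.
\end{proof}

\subsection{Asymptotics of the coefficients}

In the next lemma, $P_k$, $\sh_k$, $\spp_k$, and $g_k[\,\cdot\,]$ refer to
$w$ as a weight in $x$. For $\theta>0$, put
\[
 \hbar=\theta M^{-3/2},\qquad
 \lambda=-\ii\theta(2+2\ii x_0)^{-3/2},\qquad
 N_k=\frac{(2+2\ii x_0)^{1/2}}{M^{3/2}P_k(\ii)}.
\]
The map $(\theta,x_0)\mapsto\lambda$ is a homeomorphism from
$(0,\infty)\times\R$ onto the sector $-5\pi/4<\arg\lambda<\pi/4$. This
sector contains $\lambda_0$.

\begin{lemma}[Double scaling limit]\label{lem:asym}
As $M\to\infty$, uniformly for $(\theta,x_0)$ in compact sets,
$N_{M+1}/N_M\to1/(\ii-x_0)$ and
\[
 g_k[x^lY]=2\re\bigl(\ii^lN_k(\mathcal E(\lambda)+\mathrm o(1))\bigr),
 \qquad k\in\{M,M+1\},\quad l\in\{0,1\}.
\]
\end{lemma}

\begin{proof}
\emph{Concentration of the weight.} Write $u=x-x_0$ and
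$w=\e^{-W/\hbar}$, normalized by $W(x_0)=0$. By \eqref{eq:ric} and
Lemma~\ref{lem:rem} with $K=1$,
\[
 W'(x)=x+Y_0(x)-x_0-Y_0(x_0)+\mathrm O(\hbar)
\]
uniformly on $\R$, and $x+Y_0(x)$ is strictly increasing. Given
$\delta>0$, there are therefore $c>0$ and $\delta'>0$ such that, for large
$M$, $W\ge2c|u|$ on $|u|\ge\delta$ and $W\le c\delta$ on
$|u|\le\delta'$. If $\deg P\le M+2$ and $|u|\ge\delta$, Legendre expansion
gives
\[
 |P(x)|^2\le\e^{CM|u|}\int_{|u|\le\delta'}|P|^2
 \le\e^{CM|u|+c\delta/\hbar}\|P\|^2.
\]
Since $M\hbar\to0$, it follows that
$\|uP\|^2\le(\delta^2+\mathrm o(1))\|P\|^2$. As $\delta$ is arbitrary,
$\|uP\|=\mathrm o(1)\|P\|$ uniformly in $P$.

Consequently, the zeros $x_j$ of $P_k$ tend uniformly to $x_0$, and the
probability measures $\spp_k^2w\dd x$ tend to the point mass at $x_0$.
Also $\sa_M\to0$ and $\sbb_M\to x_0$. As
$|P_{M-1}(\ii)/P_M(\ii)|\le1$ by interlacing, the recurrence gives
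$P_{M+1}(\ii)/P_M(\ii)\to\ii-x_0$. This is the first assertion.

\emph{Truncation.} One has $\|x^l\|\le C$ and $w\ge c$ on $|u|\le\hbar$.
The latter bound gives $\sh_k\ge(c\hbar)^{2k+1}$. By Cauchy--Schwarz and
Lemma~\ref{lem:rem} with $K=4M$, replacing $Y$ by $\sum_{n<4M}\hbar^nY_n$
changes $g_k[x^lY]$ by at most
\[
 CM^2(20\hbar M)^{4M}(C/\hbar)^{M+2}\le C^MM^{-M/2}.
\]
This is $\mathrm o(|N_k|)$, because $|N_k|\ge C^{-M}$.

\emph{A contour formula.} For $n<4M$, put $r_n=(n+1)/(8M)\le1/2$. Let
$\mathcal C_n$ consist of the rays
\[
 \zeta=\ii(1-r_n)+\ii s\e^{\pm\ii\beta},\qquad s\ge0,
\]
oriented from right to left. Here $\beta>0$ is fixed so that
$2\beta+\arctan(2|x_0|+2)\le\pi/2$. Apply Hermite's interpolation formula
at the zeros of $P_k$, in the region between $\mathcal C_n$ and its
conjugate. The interpolant is orthogonal to $P_k$, and large arcs do not
contribute. Hence
\begin{equation}\label{eq:contour}
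 g_k[x^lY_n]=2\re\frac1{2\pi\ii}\int_{\mathcal C_n}
 \frac{\zeta^lY_n(\zeta)\,\mathsf m_k(\zeta)}{P_k(\zeta)}\dd\zeta,\qquad
 \mathsf m_k(\zeta)=\int\frac{\spp_k^2w}{\zeta-x}\dd x.
\end{equation}

On $\mathcal C_n$ one has $|\mathsf m_k|\le2$,
$|\zeta-\ii|\ge r_n\sin\beta$, and $|\zeta+\ii|\ge\max(1,|\zeta|)$. Thus
$|Y_n(\zeta)|\le C^nn!\,r_n^{(1-3n)/2}$ for $n\ge1$. The choice of $\beta$
gives $|\zeta-x_j|\ge(1-r_n)(1+cs)|\ii-x_j|$, and therefore
\[
 \bigl|P_k(\ii)/P_k(\zeta)\bigr|\le\e^{n+1}(1+cs)^{-M}.
\]
For $1\le n<4M$, the integral in \eqref{eq:contour}, multiplied by
$\hbar^n/N_k$, is consequently bounded by
$C^nn!\,(n+1)^{(1-3n)/2}$. This bound is summable and independent of $M$.

\emph{The limit of each term.} Fix $n\ge0$ and put
$\zeta=\ii+(\ii-x_0)v/M$. The contour becomes a fixed Hankel contour in
$v$, with both ends in the right half-plane. On it,
\[
 \frac{P_k(\ii)}{P_k(\zeta)}\to\e^{-v},\qquad
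 \mathsf m_k(\zeta)\to\frac1{\ii-x_0},\qquad
 1+\zeta^2\sim\frac{2+2\ii x_0}M(-v).
\]
The preceding estimates, together with
$|Y_0|^2\le(r_0+s)(2+s)$ for $n=0$, justify dominated convergence. With
the present orientation, Hankel's formula reads
$\frac1{2\pi\ii}\int(-v)^{-\alpha}\e^{-v}\dd v=1/\Gamma(\alpha)$. It gives
\[
 \frac{\hbar^n}{N_k}\,\frac1{2\pi\ii}\int_{\mathcal C_n}
 \frac{\zeta^lY_n\mathsf m_k}{P_k}\dd\zeta
 \longrightarrow\frac{\ii^le_n\lambda^n}{\Gamma((3n-1)/2)}.
\]
Summation over $n$ completes the proof.
\end{proof}

\subsection{Two-dimensional solution spaces}

\begin{theorem}[Weak normality cannot be omitted]\label{thm:weak}
Let $q\ge2$ and $p\ge1$. For every sufficiently large $M$, the following
statements hold, with positive shapes, distinct rates, and distinct nodes.
\begin{enumerate}
\item Each of the four families contains a system whose $A$-problem with
$\bm=(M,0,\dots,0,1)$ and $\bn=(M+2,0,\dots,0)$ has a two-dimensional
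solution space.
\item The same is true of the $B$-problem with $\bm=(M,0,\dots,0,2)$ and
$\bn=(M+1,0,\dots,0)$.
\item There is a Hermite point $\pi_0$ at which the line spanned by the
Jacobi $A$-vector in {\rm(1)} has no limit as $\pi\to\pi_0$ through weakly
normal Jacobi systems.
\end{enumerate}
\end{theorem}

\begin{proof}
At any $\pi\in\mathcal P$, let $w$ be the product of the first row and the
first column, and let $G=U_q/U_1$. By Theorem~\ref{thm:chart}(1), the
quantities $P_k$, $\sh_k$, $g_k[G]$, and $g_k[tG]$ are rational and
continuous in $\pi$.

The solutions of the $A$-problem in (1) are the polynomials
$\alpha P_M+\beta P_{M+1}$ with
\[
 \alpha\sh_Mg_M[G]+\beta\sh_{M+1}g_{M+1}[G]=0.
\]
In the $B$-problem, the first $M$ conditions determine $B_1$ from
$B_q=\alpha+\beta t$. The last condition is
$\alpha g_M[G]+\beta g_M[tG]=0$. It therefore suffices to find zeros of
the two pairs
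\[
 F_A=(g_M[G],g_{M+1}[G]),\qquad F_B=(g_M[G],g_M[tG]).
\]

Fix $\rho_h=h$ for $h<q$ and $\xi_i=\xi_1+i-1$. Choose a closed disc
$\mathbb D$ centred at $\lambda_0$, inside the sector above, with no zero
of $\mathcal E$ on its boundary. For fixed large $M$, each
$\lambda\in\mathbb D$ determines $d_1>0$ and $\xi_1\in\mathcal J$. Take
first $\eps=\kappa=0$ and $d_2=\dots=d_{q-1}=0$.

By \eqref{eq:ric}, the pairs $F_A$ and $F_B$ are obtained from
$(g_M[Y],g_{M+1}[Y])$ and $(g_M[Y],g_M[xY])$ by invertible matrices that
depend continuously on $\lambda$. For nonreal $\chi$, let
\[
 \mathcal T_\chi(Z)=\bigl(2\re(N_MZ),\,2\re(\chi N_MZ)\bigr).
\]
This is an invertible real-linear map from $\C$ to $\R^2$, and its inverse
has norm $\mathrm O(1/|N_M|)$. By Lemma~\ref{lem:asym}, the last two pairs
equal $\mathcal T_\chi(\mathcal E(\lambda)+\mathrm o(1))$, with
$\chi=1/(\ii-x_0)$ and $\chi=\ii$, respectively. All these invertible maps
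are continuous on the whole disc. Hence, for large $M$, both $F_A$ and
$F_B$ are nonzero on $\partial\mathbb D$. Their winding numbers there
equal, up to sign, the number of zeros of $\mathcal E$ in $\mathbb D$,
which is positive.

Fix such an $M$. By continuity, the winding numbers are unchanged when
$d_2,\dots,d_{q-1}$ are replaced by small positive constants and
$\eps,\kappa$ by small nonnegative constants. So $F_A$ and $F_B$ each have
a zero in $\mathbb D$. The four choices of which of $\eps,\kappa$ vanish
prove (1) and (2).

For (3), regard $\mathbb D$ as a set of Hermite points, with these
positive shapes. The Jacobi points with $F_A\ne0$ are dense in
$\mathcal P$, since $F_A$ is rational and not identically zero. At such
points, the solution line determines the point $[F_A]$ of the real
projective line, continuously. Suppose that the solution line had a limit
at every point of $\mathbb D$. Then $[F_A]$ would extend from
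$\partial\mathbb D$ to a continuous map on $\mathbb D$. Its degree on the
boundary is twice the winding number, so this is impossible.
\end{proof}

\section{Conclusions and outlook}

The near-diagonal hypothesis can be removed from the Askey scheme of mixed
type for all row parameters and almost all nodes. The three routes to
Hermite are then paths in one rational family, and all paths give the same
components. The exceptions are unavoidable. For $q\ge2$, no open set of
second-kind or Hermite parameters consists of perfect systems, and none of
the four families is weakly normal at all indices for all parameters. This
contrasts with the classical case $q=1$.

Some questions remain open. The row indices that are normal for all
parameters include the near-diagonal ones and those at the end of
Corollary~\ref{cor:one}, but they have not been classified. The proof of
Theorem~\ref{thm:weak} does not give the smallest $M$. Finally, the
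quadrant contains the first-kind Laguerre family with one gamma factor,
which is the source of the Hermite node in \cite{M2}. The limits with
several derivative rows are not treated here.

\end{document}
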